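\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{subsec}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}\ }{\end{subsec}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
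\newcommand{\CW}{\operatorname{CW}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{Recognizing mapping spaces by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55Q35; secondary: 55P60, 55U35}
\keywords{Mapping spaces, mapping algebras, small object argument}

\begin{abstract}
The recognition principle of Badzioch, Blanc and Dorabia{\l}a says that a simplicial set $X$ with an extended $A$-mapping algebra structure is weakly equivalent to a mapping space $\map(A,Y)$. We prove it by a single small object argument, which yields a trivial fibration $\map(A,Y)\to X$. An appendix treats the sequence of approximations to $Y$ used originally: it works when $A$ is a homotopy cogroup, but can fail when $A=\RP^2$.
\end{abstract}
\maketitle

\section*{Introduction}

The maps between two objects $A$ and $Y$ of a pointed simplicial model category form a pointed simplicial set $\map(A,Y)$. If we fix $A$, and are handed only a pointed simplicial set $X$, we may ask:
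\begin{enumerate}
\item What structure on $X$ guarantees that $X\simeq\map(A,Y)$ for some $Y$?
\item How is such a $Y$ assembled from this structure?
\end{enumerate}

For spheres, the delooping machines answer both questions (see, e.g., \cite{Sta,May,BCV}). For general $A$, finitary operations do not suffice (see \cite{BD,Bi}), and Badzioch, Blanc and Dorabia{\l}a \cite{BBD} gave an answer by extending the mapping algebras of \cite{BB}. Blanc and Chorny \cite[\S 6]{BC} later derived a related principle for topological spaces from a representability theorem for enriched presheaves (compare \cite{Ch,Ja}). Their hypothesis concerns a functor defined on all $A$-cellular spaces, and their proof uses a model category of small presheaves.

\begin{mysubsection}{Summary of results}
An extended $A$-mapping algebra is a simplicial presheaf $\fX$, on a small category of objects built from $A$, which takes certain colimits to limits (Section \ref{cma}). We prove the recognition principle of \cite[Theorems A and 5.1]{BBD} in the following form:

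\begin{thma}
Let $A$ be cofibrant and $\lambda$-small. An extended $A$-mapping algebra structure on a pointed simplicial set $X$ determines a sequence of $A$-cell complexes $(Y^\alpha)_{\alpha<\lambda}$ and a trivial fibration
$\map(A,\hocolim_{\alpha<\lambda}Y^\alpha)\to X$.
\end{thma}
\noindent See Theorem \ref{treal} below.

The argument in \cite{BBD} generalizes Stover's comonad \cite{Sto}, makes $\fX$ an algebra over an associated endofunctor, carries this structure through a transfinite induction, and then compares homotopy groups. None of these four steps occurs here, apart from the induction itself. A vertex of $\fX\{Y\}$ behaves like a map from $Y$ to the unknown target, and Lemma \ref{lext} extends it over $A$-cells. With this lemma, the usual construction of the cellular approximation $\CW_A Z$ can be carried out without having $Z$.

The ingredients are classical. The small object argument is Quillen's \cite[II, \S 3]{Q}; for its use in constructing $\CW_A Z$, see \cite[Ch.~2]{DF} and \cite[Ch.~5]{H}. Extending an element of a functor cell by cell is Brown's method \cite{Br}, and cellular inductions of a similar kind appear in \cite{Ch,BC}. The plan of building the target together with compatible maps to $\fX$ comes from \cite[\S 4]{BBD}.

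Our sequence is not the one named in \cite[Theorem 5.1]{BBD}, and a change is unavoidable. The proof given there examines only $\pi_0$ and the base-point component of $X$. In the Appendix we reprove this much for the original sequence, which settles the case of a homotopy cogroup $A$ (Proposition \ref{pstover}). We then show that for $A=\RP^2$ that sequence need not give a weak equivalence (Example \ref{egrp}). The lax variant \cite[Theorem B]{BBD} is not treated here.
\end{mysubsection}

\begin{mysubsection}{Notation and conventions}
We write $|K|$ for the number of simplices of a simplicial set $K$, and $A\otimes K$ for the tensor (for pointed spaces, the half-smash product). The adjoint of $\varphi\colon K\to\map(A,Y)$ is $\bar\varphi\colon A\otimes K\to Y$. Transfinite sequences are continuous at limit ordinals. Numbered references to \cite{BBD} are to the arXiv version.
\end{mysubsection}

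\begin{mysubsection}{Assumptions}\label{sass}
Throughout, $\C$ is a complete and cocomplete pointed simplicial model category with all objects fibrant, $\lambda$ is a limit ordinal, and $A\in\C$ is cofibrant and \emph{$\lambda$-small}. The last condition means that
\[
\colim_{\alpha<\lambda}\map(A,Y^\alpha)\longrightarrow\map(A,\colim_{\alpha<\lambda}Y^\alpha)
\]
is an isomorphism for each sequence of cofibrations $(Y^\alpha)_{\alpha<\lambda}$. These assumptions are weaker than those of \cite[\S 0.4 and Definition 1.12]{BBD}.
\end{mysubsection}

\section{Mapping algebras}\label{cma}

We recall the structure in question, keeping only the requirements that the proof uses. Fix a pointed simplicial set $X$.

\begin{defn}\label{dtheory}
An \emph{extended theory} is a small full simplicial subcategory $\Theta\subseteq\C$ of cofibrant objects, with an increasing family of sets of objects $(\F^\alpha)_{\alpha<\lambda}$ and a nondecreasing family of infinite cardinals $(\kappa_\alpha)_{\alpha<\lambda}$. We require that $|X|\le\kappa_0$, that $|\map(A,B)|\le\kappa_{\alpha+1}$ for $B\in\F^\alpha$, and that:
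\begin{enumerate}
\item $A\otimes\Delta[n]$ and $A\otimes\partial\Delta[n]$ lie in $\F^0$ for all $n\ge0$;
\item a coproduct of at most $\kappa_\alpha$ objects of $\F^\alpha$ lies in $\F^\alpha$;
\item the pushout of a diagram $D\leftarrow B\to C$ in $\F^\alpha$, with $B\to C$ a cofibration, lies in $\F^{\alpha+1}$;
\item the colimit of a sequence of cofibrations of length $\alpha$ in $\F^\alpha$ lies in $\F^{\alpha+1}$.
\end{enumerate}
\end{defn}

\begin{defn}\label{dma}
An \emph{extended $A$-mapping algebra structure} on $X$ is a simplicial functor $B\mapsto\fX\{B\}$ from $\Theta^{\mathrm{op}}$ to pointed simplicial sets, with $\fX\{A\}=X$, which takes the colimits (a)--(d) to limits. For (a), this means that the canonical map $\fX\{A\otimes K\}\to X^K$ is an isomorphism when $K$ is $\Delta[n]$ or $\partial\Delta[n]$.
\end{defn}

For example, $\fM Z:=\map(-,Z)$ is such a structure on $\map(A,Z)$.

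\begin{remark}
The family $\F^{(\lambda)}$ of \cite[\S 4.1]{BBD} is an extended theory, up to a shift of indices, with the following conventions.

First, the list in that paragraph mentions only pushouts along cofibrations of Stover objects. However, the pushout \cite[(4.10)]{BBD} need not be of this form, and \cite[Lemma 6.5]{BBD} takes the family to contain all the pushouts in (c). We follow the latter.

Second, we understand its half-suspensions to be the half-smash products \cite[(2.3)]{BBD} with finite simplicial sets. Remark \ref{rspheres} shows that spheres would suffice.

Third, our cardinals count simplices of all dimensions, whereas those of \cite[Remark 4.3]{BBD} are computed from $1$-truncations.
\end{remark}

\begin{mysubsection}{Vertices as maps}\label{svert}
As in the Yoneda lemma, a vertex $y\in\fX\{Y\}_0$ defines a natural transformation $y_\sharp\colon\fM Y\to\fX$, by $g\mapsto g^*y$. Its value at $A$ is a pointed map $y_\sharp\colon\map(A,Y)\to X$. Functoriality of $\fX$ gives
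\begin{equation}\label{eqnat}
(u^*y)_\sharp=y_\sharp\circ u_*\qquad\text{for each }u\colon Y'\to Y\text{ in }\Theta.
\end{equation}

Let $K$ be a disjoint union of at most $\kappa_\alpha$ simplices and boundaries of simplices, and let $\eta\colon K\to\map(A,A\otimes K)$ be the unit. By (a) and (b), $A\otimes K\in\F^\alpha$, and
\[
\theta\colon\fX\{A\otimes K\}_0\longrightarrow\Hom(K,X),\qquad z\mapsto z_\sharp\circ\eta,
\]
is a bijection, natural in $K$. For $\varphi\colon K\to\map(A,Y)$ we have $\bar\varphi_*\circ\eta=\varphi$, so \eqref{eqnat} gives
\begin{equation}\label{eqtheta}
\theta(\bar\varphi^*y)=y_\sharp\circ\varphi .
\end{equation}
\end{mysubsection}

\section{The inductive cell construction}\label{ccell}

Let $\fX$ be an extended $A$-mapping algebra structure on $X$. We first show that a lifting problem for $y_\sharp$ can be solved by attaching cells to $Y$.

\begin{lemma}\label{lext}
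Let $K\subseteq L$ be a disjoint union of at most $\kappa_\beta$ inclusions $\partial\Delta[n]\subseteq\Delta[n]$. Let $Y\in\F^\beta$ and $y\in\fX\{Y\}_0$, suppose that the left square below commutes, and form the pushout on the right:
\[
\xymatrix{
K\ar[r]^-{\varphi}\ar[d]&\map(A,Y)\ar[d]^{y_\sharp}&&A\otimes K\ar[r]^-{\bar\varphi}\ar[d]&Y\ar[d]^{i}\\
L\ar[r]^-{\xi}&X&&A\otimes L\ar[r]^-{\bar\psi}&Y'.
}
\]
Then $i$ is a cofibration, $Y'\in\F^{\beta+1}$, and $\psi|_K=i_*\circ\varphi$. There is a unique $y'\in\fX\{Y'\}_0$ with $i^*y'=y$ and $y'_\sharp\circ\psi=\xi$.
\end{lemma}

\begin{proof}
Since $A$ is cofibrant, $A\otimes K\to A\otimes L$ is a cofibration, so the pushout is of type (c). The equation $\psi|_K=i_*\circ\varphi$ expresses its commutativity. As $\fX$ takes it to a pullback, \eqref{eqtheta} shows that
\[
\fX\{Y'\}_0\longrightarrow\fX\{Y\}_0\times_{\Hom(K,X)}\Hom(L,X),\qquad y'\mapsto(i^*y',\,y'_\sharp\circ\psi),
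\]
is a bijection. The left square says that $(y,\xi)$ lies in its target.
\end{proof}

\begin{mysubsection}{The construction}\label{scon}
We define a sequence of cofibrations $(Y^\alpha)_{\alpha<\lambda}$, and vertices $y^\alpha\in\fX\{Y^\alpha\}_0$, each of which restricts to the preceding ones. We shall have $Y^\alpha\in\F^{2\alpha+1}$. (The ordinal product $2\alpha$ equals $\alpha$ at limit ordinals, so $2\alpha+1<\lambda$.)

Let $Y^0=*$, and let $y^0$ be the only vertex of $\fX\{*\}$.

Given $(Y^\alpha,y^\alpha)$, consider all commuting squares
\begin{equation}\label{eqsquare}
\vcenter{\xymatrix{
\partial\Delta[n]\ar[r]\ar[d]&\map(A,Y^\alpha)\ar[d]^{y^\alpha_\sharp}\\
\Delta[n]\ar[r]&X
}}\qquad(n\ge0).
\end{equation}
Each is specified by finitely many simplices of $\map(A,Y^\alpha)$ and $X$, so there are at most $\kappa_{2\alpha+2}$ of them. Apply Lemma \ref{lext} to their disjoint union, with $\beta=2\alpha+2$, and set $(Y^{\alpha+1},y^{\alpha+1}):=(Y',y')$.

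At a limit ordinal $\alpha<\lambda$, let $Y^\alpha:=\colim_{\gamma<\alpha}Y^\gamma$, a colimit of type (d). The earlier vertices form a vertex $y^\alpha$ of $\lim_{\gamma<\alpha}\fX\{Y^\gamma\}=\fX\{Y^\alpha\}$.
\end{mysubsection}

\section{Realizing mapping algebras}\label{creal}

Let $Y:=\colim_{\alpha<\lambda}Y^\alpha$. This is also the homotopy colimit, since the sequence consists of cofibrations of cofibrant objects. The maps $y^\alpha_\sharp$ are compatible by \eqref{eqnat}, so smallness of $A$ yields a pointed map
\[
f\colon\map(A,Y)=\colim_{\alpha<\lambda}\map(A,Y^\alpha)\longrightarrow X .
\]

\begin{thm}\label{treal}
Let $A$ and $\C$ be as in \S\ref{sass}, and let $X$ have an extended $A$-mapping algebra structure. Then $f\colon\map(A,Y)\to X$ is a trivial fibration. In particular, $X\simeq\map(A,Y)$.
\end{thm}

\begin{proof}
Consider a lifting problem for $f$ with respect to $\partial\Delta[n]\subseteq\Delta[n]$. Since $\partial\Delta[n]$ is finite, its map to $\map(A,Y)$ factors through some $\map(A,Y^\alpha)$, giving one of the squares \eqref{eqsquare}. The map $\psi$ of Lemma \ref{lext}, restricted to the corresponding copy of $\Delta[n]$ and followed by $\map(A,Y^{\alpha+1})\to\map(A,Y)$, is the required lift.
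\end{proof}

\begin{remark}
If $Y\in\Theta$, and $\fX$ also takes this last colimit to a limit, the $y^\alpha$ form a vertex $y\in\fX\{Y\}_0$. Then $f$ is the value at $A$ of the map of mapping algebras $y_\sharp\colon\fM Y\to\fX$, as in the formulation of \cite[Theorem 5.1]{BBD}.

If $\fX=\fM Z$, the $y^\alpha$ form a map $Y\to Z$ inducing $f$. This is an $A$-equivalence from an $A$-cell complex, so the construction recovers $\CW_A Z$.
\end{remark}

\begin{remark}\label{rspheres}
Suppose that in place of \ref{dtheory}(a) we allow only the cylinder $A\otimes\Delta[1]$ and the half-suspensions $B\otimes S^n$, and that $X$ is a Kan complex (as in \cite{BBD}). If $CS^n$ is the cone on $S^n$, then $A\otimes CS^n$ is the pushout of
$A\leftarrow A\otimes S^n\to(A\otimes\Delta[1])\otimes S^n$,
so $\fX$ takes it to $X^{CS^n}$. Starting one level higher, we may thus run the same proof with the inclusions $\emptyset\subseteq\Delta[0]$ and $S^n\subseteq CS^n$ ($n\ge0$).

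Lifting against the first makes $f$ onto on $\pi_0$. Lifting against the second makes it injective on $\pi_n$ and, using constant maps on $S^n$, onto on $\pi_{n+1}$, at every base point. So $f$ is still a weak equivalence.
\end{remark}

\section*{Appendix: \ The Stover sequence}
\setcounter{section}{4}
\setcounter{equation}{0}

This appendix is not needed for Theorem A. It concerns the sequence of \cite[\S 4.7]{BBD}, under the hypotheses used there: the values of $\fX$ are Kan complexes, $\fX\{\Sigma^kA\}\cong\Omega^kX$, and $\fX$ is defined on, and takes to limits, the Stover objects, pushouts and sequential colimits formed below.

\begin{mysubsection}{The original construction}
For a simplicial set $K$, let $\Gamma K$ be the graph with vertex set $K_0$ and one edge for each element of $K_1$. It has a natural map $\Gamma K\to K$. The Stover construction on a mapping algebra $\fY$ is
\[
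L\fY:=\coprod_{k\ge0}\Sigma^kA\otimes\Gamma\fY\{\Sigma^kA\},
\]
so that
\[
\fX\{L\fY\}_0\cong\prod_{k\ge0}\Hom(\Gamma\fY\{\Sigma^kA\},\fX\{\Sigma^kA\}).
\]
The maps $\Gamma K\to K$ thus define a vertex $h\in\fX\{L\fX\}_0$, as well as maps $\varepsilon\colon L\fM V\to V$. Their naturality gives $\varepsilon^*v=(Lv_\sharp)^*h$ for each $v\in\fX\{V\}_0$.

Given $(V,v)$, factor $Lv_\sharp$ as a cofibration $j\colon L\fM V\to W$ followed by a trivial fibration $\ell\colon W\to L\fX$. Let $V'$ be the pushout of $j$ and $\varepsilon$, with structure maps $i\colon V\to V'$ and $p\colon W\to V'$. There is a unique $v'\in\fX\{V'\}_0$ with $i^*v'=v$ and $p^*v'=\ell^*h$.

Iterating this step from $V^0=*$, with colimits at limit ordinals, produces the sequence $(V^\alpha,v^\alpha)_{\alpha<\lambda}$ of \cite{BBD}. Write $V^\lambda$ for its colimit, and $g\colon\map(A,V^\lambda)\to X$ for the induced map.
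\end{mysubsection}

\begin{prop}\label{pstover}
The map $g$ is bijective on $\pi_0$ and on all homotopy groups at the base point. If $A$ is a homotopy cogroup, $g$ is a weak equivalence.
\end{prop}

\begin{proof}
Fix $B=\Sigma^kA$, and consider one step $(V,v)\mapsto(V',v')$. A vertex $x$ of $\fX\{B\}$ indexes a map $e_x\colon B\to L\fX$ with $e_x^*h=x$, and the homotopy class of $e_x$ depends only on the component of $x$. Since $\ell$ induces a bijection on $[B,-]$, we may define
\[
s\colon\pi_0\fX\{B\}\to[B,V'],\qquad s[x]:=p_*\ell_*^{-1}[e_x].
\]
From $p^*v'=\ell^*h$ we get $v'_\sharp s[x]=[x]$.

Likewise, $u\colon B\to V$ indexes $e_u\colon B\to L\fM V$, with $\varepsilon e_u=u$ and $\ell je_u=e_{v_\sharp u}$. Hence $s[v_\sharp u]=[pje_u]=[iu]$.

Thus $v'_\sharp$ is onto, and classes identified by $v_\sharp$ become equal in $[B,V']$. It follows that $\colim_\alpha[B,V^\alpha]\to\pi_0\fX\{B\}$ is bijective, and this map is $\pi_k(g)$.

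If $A$ is a homotopy cogroup, its comultiplication makes $\map(A,V^\lambda)$ and $X$ into grouplike $H$-spaces, because $\fX$ is simplicial and takes finite coproducts of copies of $A$ to products. The $v^\alpha_\sharp$ are natural, so $g$ is multiplicative. Translation then shows that $g$ is a weak equivalence on every component.
\end{proof}

The need to control the other components of a mapping space is familiar (see \cite[Ch.~2]{DF} and \cite{CR}). Here they cause an actual failure:

\begin{example}\label{egrp}
Let $A=\RP^2$, in pointed spaces. Let $Z\to\RP^\infty$ be the twisted Eilenberg--Mac\,Lane fibration with fibre $K(\bQ,5)$ associated to the sign representation $\bQ^w$, and let $\iota\in H^5(Z;\bQ^w)$ be its universal class. Thus, for a pointed CW complex $T$ over $\RP^\infty$, every class in $H^5(T;\bQ^w)$ is pulled back from $\iota$ along a pointed lift $T\to Z$.

Take $\fX=\fM Z$. The $v^\alpha$ then form a map $V^\lambda\to Z$ inducing $g$. We claim that $g$ is not a weak equivalence.

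Consider homology with any local system of rational vector spaces. Each $L\fY$ is a wedge of spaces $\Sigma^kA\otimes\Gamma$, with $\Gamma$ a connected graph. Such a space has dimension at most $3$ if $k=0$, and is simply connected and rationally acyclic if $k>0$. So $H_m(L\fY)=0$ for $m\ge4$, and the same holds for $W\simeq L\fX$. The Mayer--Vietoris sequence
\[
H_5(V)\oplus H_5(W)\longrightarrow H_5(V')\longrightarrow H_4(L\fM V)
\]
now shows by induction that $H_5(V^\lambda)=0$. By duality of vector spaces, $\iota$ pulls back to zero on $V^\lambda$.

On the other hand, let $T=A\otimes\partial\Delta[4]$, mapped to $\RP^\infty$ by projection onto $A$. Then
\[
H^5(T;\bQ^w)\cong H^2(\RP^2;\bQ^w)\otimes H^3(S^3;\bQ)\cong\bQ,
\]
so there is a pointed map $t\colon T\to Z$ with $t^*\iota\ne0$. If $g$ were a weak equivalence, the adjoint $\partial\Delta[4]\to\map(A,Z)$ of $t$ would lift through $g$ up to homotopy. Then $t$ would factor through $V^\lambda$ up to homotopy, forcing $t^*\iota=0$, a contradiction.
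\end{example}

\end{document}
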